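\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\iP}{\mathfrak{P}}
\newcommand{\iQ}{\mathfrak{Q}}
\newcommand{\iN}{\mathfrak{N}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
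\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\hh}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title[Coherent symmetric algebras]{Coherence of the symmetric algebra of a flat module over a Noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the flat modules $M$ over an arbitrary commutative Noetherian ring $R$ whose symmetric algebra is coherent, and those for which it is stably coherent. The answer consists of a generic bound on the degeneracy of finite subsets of $M$ and an inequality over the completed local rings of $R$. If $M$ has finite rank, $\Sym_R(M)$ is stably coherent if and only if the generic bound holds and the dimension of the fibres of $M$ drops by at most one along every specialization. If $R$ is a Dedekind domain with field of fractions $K$, then $\Sym_R(M)$ is coherent exactly when every pure submodule of finite rank embeds in $K/R$ modulo a finitely generated submodule.
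\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A ring is coherent when the relations among finitely many of its elements are finitely generated. This is what makes homological algebra with finitely presented modules possible, but it is a fragile property. Soublin \cite{So} showed that it is not inherited by polynomial rings, see also \cite{Al}. Greenberg and Vasconcelos \cite{GV} proved that it is inherited in global dimension two. A ring is called stably coherent if all polynomial rings over it are coherent.

Over a Noetherian ring $R$ polynomial rings cause no difficulty. The next algebras to consider are the symmetric algebras $\Sym_R(M)$ of flat modules, which by Lazard's theorem are the direct limits of polynomial rings along linear substitutions. The substitutions are seldom flat, and new relations may appear at every step of the limit.

Carrig \cite{Ca} proved that $\Sym_R(M)$ is coherent when $R$ is a Dedekind domain and $M$ has rank one, and found that coherence may fail in higher rank. Glaz took up the subject in her study of regular symmetric algebras \cite{G1}. She singled out as the first difficulty the problem of deciding when such an algebra is coherent, and observed that very little was known about it. An account of this circle of results is given in \cite[Chapter~8]{G2}. As far as we know, the earlier work concentrates on rank one, and no characterization has been given even for $R=\ZZ$.

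In this paper we solve the problem for all Noetherian rings and all flat modules. We do not restrict the dimension or the singularities of $R$, nor the rank of $M$. There are two obstructions to coherence, and both are visible over $\ZZ$. The first is global. Let $M_1\subset\QQ$ be generated by the inverses of the prime numbers. Then $M_1\oplus M_1$ is free at every prime, but it has two independent elements that both vanish modulo every prime. The second is local. The module $\QQ\oplus\QQ$ loses two dimensions along a single specialization. We formulate a \emph{generic condition} and a \emph{formal condition} that exclude these phenomena, and prove that together they are equivalent to coherence (Theorem~\ref{main}). From this we deduce a simpler characterization of stable coherence (Theorem~\ref{stable}).

For modules of finite rank the criteria become numerical. Put $\rho(\ip)=\dim_{k(\ip)}M\otimes_R k(\ip)$ and assume the generic condition. Then $\Sym_R(M)$ is stably coherent if and only if
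\[
\rho(\ip)\leq\rho(\iq)+1\qquad\text{for all primes }\ip\subset\iq
\]
(Corollary~\ref{stablefinite}). In particular Carrig's theorem holds over every Noetherian ring. Plain coherence forces this inequality when $\iq$ is an immediate specialization of $\ip$. In the terminology of \cite{AJS}, the filtration of $\spec(R)$ defined by $\rho$ satisfies the weak Cousin condition. Over an excellent ring, coherence is decided by an inequality between heights of primes in the fibres of $\Sym_R(M)$ (Theorem~\ref{heights}). Already over a regular local ring of dimension two, this inequality cannot be expressed in terms of $\rho$.

The paper is organized as follows. In \S\ref{prelim} we reduce the finite generation of relations over a flat algebra to the existence of nonzero annihilators for certain local cohomology modules. In \S\ref{generic} we use the acyclicity lemma of Peskine and Szpiro \cite{PS} to control relations over a dense open subset of the base. In \S\ref{formal} we decide when the annihilators exist. After passing to a Noetherian polynomial ring, this is done by the duality argument underlying Faltings' annihilator theorem \cite{Fa}. That theorem was related to the weak Cousin condition by Takahashi \cite{Ta}. The two characterizations are proved in \S\ref{theorems}. The last section treats finite rank and Dedekind domains, and contains the examples.

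\section{Notation and preliminaries on flat algebras}\label{prelim}

\noindent\textbf{Notation and Conventions.}
Rings are commutative. Throughout, $R$ is a Noetherian ring, $M$ is a flat $R$-module and $A:=\Sym_R(M)$. For an $R$-algebra $D$ we write $M_D:=M\otimes_RD$ and $A_D:=A\otimes_RD=\Sym_D(M_D)$. Since $M$ is a direct limit of finitely generated free modules \cite{La}, the algebra $A$ is flat over $R$. The residue field of a prime $\ip$ is $k(\ip)$. We denote contractions of ideals by $\cap$, even along maps that are not injective.

A \emph{finite free complex} is a complex $0\to G_s\to\dots\to G_0\to0$ of finitely generated free modules. It is \emph{acyclic} if $\h_i(G)=0$ for $i\geq1$. We put $\h^{j}=\h_{-j}$. For a finitely generated ideal $I$, the functor $\R\Gamma_I$ is the tensor product with the extended \v{C}ech complex on generators of $I$, and $\h^j_I:=\h^j\R\Gamma_I$.

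\begin{para}
We use freely the following facts \cite[Chapter~2]{G2}. A ring is coherent if and only if the kernel of every finite matrix over it is finitely generated. Coherent modules are closed under kernels, cokernels and extensions. If $I$ is a finitely generated ideal of a ring $C$, a $C/I$-module is coherent over $C/I$ if and only if it is coherent over $C$. Coherence passes from $C$ to $C/I$ and to the localizations of $C$.
\end{para}

\begin{lem}\label{devissage}
Let $C$ be a flat $R$-algebra and $I\subset R$ an ideal. If $C/\ip C$ is coherent for every prime $\ip\supset I$, then $C/IC$ is coherent.
\end{lem}

\begin{proof}
A prime filtration of $R/I$ gives a finite filtration of $C/IC$ with quotients $C/\ip C$, $\ip\supset I$. These are coherent $C$-modules.
\end{proof}

\begin{para}\label{negligible}
Let $D$ be a domain. We call a $D$-module \emph{negligible} if it is killed by a nonzero element of $D$. Negligible modules are closed under submodules, quotients and extensions. Let $I$ be a finitely generated ideal of a $D$-algebra, and let $Y$ be a bounded complex over that algebra. If $\h^j(Y)$ is negligible for all $j<0$, then so is $\h^j_I(Y)$ for all $j<0$. This follows from the spectral sequence $\h^p_I(\h^q(Y))\Rightarrow\h^{p+q}_I(Y)$.
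\end{para}

In the next two statements $D$ is a Noetherian domain and $C$ is a flat $D$-algebra such that $C/gC$ is coherent for every nonzero $g\in D$.

\begin{lem}\label{socle}
Let $H$ be a homology module of a finite free complex $G$ over $C$. For every nonzero $g\in D$ the $C$-module $(0:_Hg)$ is finitely generated.
\end{lem}

\begin{proof}
Let $H=\h_i(G)$. The exact sequence $0\to G\xrightarrow{g}G\to G/gG\to0$ shows that $(0:_Hg)$ is a quotient of $\h_{i+1}(G/gG)$, a coherent $C/gC$-module.
\end{proof}

\begin{prop}\label{reduction}
Let $G$ be a finite free complex over $C$. Assume that:
\begin{enumerate}
\item there is a nonzero $f\in D$ such that $G_f$ is acyclic;
\item $\h^j_{\iq}(G_\iq)$ is negligible for every nonzero prime $\iq\subset D$ and all $j<0$.
\end{enumerate}
Then $\h_i(G)$ is finitely generated over $C$ for all $i\geq1$.
\end{prop}

\begin{proof}
By Lemma~\ref{socle} it suffices to show that these modules are negligible. Suppose not, and let $i\geq 1$ be the largest index for which $H:=\h_i(G)$ is not negligible.

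Put $Z_n:=\supp_D(f^nH)$. Every element of $H$ is killed by a power of $f$. Hence $f^nH$ has the same support as
\[
(0:_{f^nH}f)=f^n(0:_Hf^{n+1}).
\]
This is a finitely generated $C$-module by Lemma~\ref{socle}, so its support is the closed set defined by its annihilator in $D$. The $Z_n$ thus form a decreasing sequence of nonempty closed sets. Choose $n_0$ with $Z_n=Z_{n_0}$ for $n\geq n_0$, and let $\iq$ be a minimal element of $Z_{n_0}$. Note that $f\in\iq$.

The module $H_\iq$ is not negligible. Otherwise it would be finitely generated over $C_\iq$ by Lemma~\ref{socle}, hence killed by a power of $f$, whereas $\iq$ lies in every $Z_n$. The $D_\iq$-module $f^{n_0}H_\iq$ is supported at the closed point, so it is contained in $\Gamma_\iq(H_\iq)$. Therefore $\Gamma_\iq(H_\iq)$ is not negligible.

On the other hand, truncation gives an exact sequence
\[
\h^{-i}_\iq(G_\iq)\lto\Gamma_\iq(H_\iq)\lto\h^{-i+1}_\iq(\tau^{<-i}G_\iq).
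\]
The first term is negligible by (2). So is the last one, because all homology modules of $\tau^{<-i}G$ are negligible. This is a contradiction.
\end{proof}

\noindent\textbf{Polynomial rings.}
We close the section with two facts on heights.

\begin{para}\label{fibre}
Let $C$ be a polynomial ring in finitely many variables over a Noetherian ring $D$, and let $\iN\subset C$ be a prime over $\iq\subset D$. Put $h(\iN):=\dim C_\iN/\iq C_\iN$. By \cite[Theorems~15.1 and~23.3]{Ma},
\[
\hh\iN=\hh\iq+h(\iN),\qquad \depth C_\iN=\depth D_\iq+h(\iN).
\]
\end{para}

\begin{lem}\label{linear}
Let $k\subset k'$ be fields, and let $V$ and $W$ be finite dimensional vector spaces over $k$ and $k'$ respectively. Let $u\colon V\otimes_kk'\to W$ be a linear map with kernel of dimension $c$. For every prime $\iN$ of $\Sym_{k'}(W)$,
\[
\hh(\iN\cap\Sym_k(V))\leq\hh\iN+c.
\]
\end{lem}

\begin{proof}
The map $\Sym_k(V)\to\Sym_{k'}(W)$ is the composite of an extension of scalars, a quotient by $c$ variables and an adjunction of variables. Contraction along the second map raises heights by $c$. The other two maps are flat, so contraction along them does not raise heights.
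\end{proof}

\section{The generic condition}\label{generic}

\begin{para}\label{lattices}
Let $D$ be an $R$-algebra which is a Noetherian domain, with field of fractions $K$. A \emph{lattice} in $M_D$ is a finitely generated free submodule $F\subset M_D$. We do not require that it span $M_K$. For $\iq\in\spec(D)$ put
\[
c_F(\iq):=\dim_{k(\iq)}\Ker\big(F\otimes_Dk(\iq)\lto M_{k(\iq)}\big).
\]
Every finite subset of $M_K$ lies in $F\otimes_D K$ for some lattice $F$. If $F'\subset F\otimes_DK$ is another lattice, it becomes a direct summand of $F$ after inverting a nonzero $g\in D$. Hence $c_{F'}(\iq)\leq c_F(\iq)$ whenever $g\notin\iq$.
\end{para}

\begin{defn}
The module $M$ satisfies the \emph{generic condition} if the following holds for every prime $\ip\subset R$, with $D=R/\ip$. For every lattice $F\subset M_D$ there is a nonzero $f\in D$ such that
\[
c_F(\iq)\leq\depth D_\iq\qquad\text{for all }\iq\in\spec(D)\text{ with }f\notin\iq .
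\]
\end{defn}

\begin{para}\label{test}
Let $F\subset M_D$ be a lattice and put $B:=\Sym_D(F)$, a subring of $A_D$. A \emph{test complex} for $F$ is a finite free complex $G$ over $B$ such that $G\otimes_DK$ is acyclic.

Finitely generated modules over the polynomial ring $B\otimes_DK$ have finite free resolutions, and we may clear denominators in each differential. Hence every such module is resolved by $G\otimes_DK$ for some test complex $G$. Likewise, every matrix over $B$ is the differential $G_1\to G_0$ of a test complex.

The ring $A_K$ is a polynomial ring over $B\otimes_DK$, so $G\otimes_BA_K$ is acyclic. If $A_D$ is coherent, the modules $\h_i(G\otimes_BA_D)$ with $i\geq1$ are therefore finitely generated over $A_D$ and torsion over $D$. Thus they are negligible.
\end{para}

\begin{prop}\label{genprop}
With the notation above, the following are equivalent for a lattice $F\subset M_D$:
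\begin{enumerate}
\item there is a nonzero $f\in D$ such that $c_F(\iq)\leq\depth D_\iq$ whenever $f\notin\iq$;
\item for every test complex $G$ for $F$ there is a nonzero $f\in D$ such that $(G\otimes_BA_D)_f$ is acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). After inverting a nonzero element of $D$, we may suppose that the inequality holds at all primes and that $G$ is acyclic. By generic freeness \cite[Theorem~24.1]{Ma} we may also suppose that $N:=\h_0(G)$ is flat over $D$. Write $M_D$ as a direct limit of finitely generated free modules $F_\lambda$, with compatible maps $F\to F_\lambda$ inducing the inclusion. It suffices to show that $G\otimes_BC$ is acyclic for $C=\Sym_D(F_\lambda)$.

If it is not, let $\iN\subset C$ be a minimal prime in the support of $\bigoplus_{i\geq1}\h_i(G\otimes_BC)$. Put $\fn:=\iN\cap B$ and $\iq:=\iN\cap D$. The complex $G_\fn$ is homotopy equivalent to the minimal free resolution $G'$ of $N_\fn$. As $N$ is flat over $D$, the complex $G'/\iq G'$ is a minimal free resolution over the regular local ring $B_\fn/\iq B_\fn$. So $G'$ has length at most $h(\fn)$. The kernel of $F\otimes k(\iq)\to F_\lambda\otimes k(\iq)$ has dimension at most $c_F(\iq)$. By Lemma~\ref{linear} and \ref{fibre},
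\[
h(\fn)\leq h(\iN)+c_F(\iq)\leq h(\iN)+\depth D_\iq=\depth C_\iN .
\]
Thus $G'\otimes_{B_\fn} C_\iN$ has length at most $\depth C_\iN$, and its homology in positive degrees has finite length. It is acyclic by \cite[Chapitre~I, Lemme~1.8]{PS}. This contradicts the choice of $\iN$.

Assume (2), and apply it to the Koszul complex $\Kos(x;B)$ on a basis $x$ of $F$. Let $\iq$ be a prime not containing the resulting $f$, and put $c:=c_F(\iq)$ and $t:=\depth D_\iq$. Let $a=a_1,\dots,a_s$ generate $\iq$. The homology modules of $\Kos(a;D_\iq)$ are $k(\iq)$-vector spaces, and the highest nonzero one is in degree $s-t$. After a change of basis over $k(\iq)$, the image of $x$ in $A_{k(\iq)}$ consists of $c$ zeros and a regular sequence. So the highest nonzero homology of $\Kos(x;A_{k(\iq)})$ is in degree $c$. Since $A_D$ is flat over $D$, there is a spectral sequence
\[
\h_p(x;A_{k(\iq)})\otimes_{k(\iq)}\h_q(a;D_\iq)\Longrightarrow\h_{p+q}(a,x;A_{D_\iq}),
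\]
and its corner term shows that $\h_{c+s-t}(a,x;A_{D_\iq})\neq0$. But $\Kos(x;A_{D_\iq})$ is acyclic, so this homology vanishes above degree $s$. Hence $c\leq t$.
\end{proof}

\section{The formal condition}\label{formal}

\begin{para}\label{pairs}
Fix primes $\ip\subsetneq\iq$ of $R$. In this section $D:=(R/\ip)_\iq$, with maximal ideal $\im$ and field of fractions $K$. We denote by $\hD$ and $\hM$ the $\im$-adic completions of $D$ and $M_D$.

Let $(e_i)_{i\in I}$ be elements of $M_D$ lifting a basis of $M_{k(\iq)}$. By flatness they give a basis of $M_D/\im^nM_D$ over $D/\im^n$ for each $n$. So $\hM$ is the module of families $(x_i)\in\hD^I$ that tend to zero, in the sense that for each $n$ almost all $x_i$ lie in $\im^n\hD$. Moreover $\hM/\im\hM=M_{k(\iq)}$. The next lemma is well known.
\end{para}

\begin{lem}\label{summand}
Every finite subset of $\hM$ lies in a finitely generated free direct summand of the $\hD$-module $\hM$. In particular $\hM$ is flat over $\hD$.
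\end{lem}

\begin{proof}
Let $x_1,\dots,x_r\in\hM$ and put $v_i:=(x_{1,i},\dots,x_{r,i})\in\hD^r$. The submodule generated by all the $v_i$ is generated by those indexed by a finite set $J\subset I$. The $v_i$ tend to zero. By the Artin--Rees lemma we can write $v_i=\sum_{j\in J}a_{ij}v_j$, where each family $e'_j:=(a_{ij})_{i\in I}$ tends to zero and $(a_{ij})_{i,j\in J}$ is the identity matrix. Then $x_l=\sum_{j\in J}x_{l,j}e'_j$. The projection $\hM\to\hD^J$ sends the $e'_j$ to a basis, so they generate a free direct summand.
\end{proof}

\begin{para}\label{charts}
A \emph{chart} at $(\ip,\iq)$ is a pair $(F,L)$, where $F\subset M_D$ is a lattice and $L$ is a finitely generated free direct summand of $\hM$ containing the image of $F$. Every lattice belongs to a chart. A chart determines a homomorphism of Noetherian polynomial rings
\[
B:=\Sym_D(F)\lto T:=\Sym_{\hD}(L).
\]
We say that the chart is \emph{admissible} if
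\begin{equation}\label{ineq}
\hh(\iP\cap B)\leq\depth T_\iP+\hh(\iQ/\iP)
\end{equation}
for all primes $\iP\subset\iQ$ of $T$ with $\iP\cap D=0$ and $\iQ\cap D=\im$.
\end{para}

\begin{defn}
The module $M$ satisfies the \emph{formal condition} if, for all primes $\ip\subsetneq\iq$ of $R$, every chart at $(\ip,\iq)$ is admissible.
\end{defn}

\begin{lem}\label{compare}
Let $(F,L)$ be a chart, $G$ a finite free complex over $B$ and $j\in\ZZ$. Then $\h^j_\im(G\otimes_BA_D)$ is negligible if and only if $\h^j_\im(G\otimes_BT)$ is.
\end{lem}

\begin{proof}
The map $A_D\to A':=\Sym_{\hD}(\hM)$ is a map of flat $D$-modules and is bijective modulo $\im$. So it is bijective after tensoring with any $\im$-torsion module, in particular with the modules $\h^i_\im(D)$. Hence it induces an isomorphism on $\R\Gamma_\im$, and so does $G\otimes_BA_D\to G\otimes_BA'$. Write $\hM=L\oplus L'$. Then $A'=T\otimes_{\hD}\Sym_{\hD}(L')$, where the second factor is flat over $\hD$ and has $\hD$ as a direct summand. The assertion follows from the resulting isomorphism
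\[
\h^j_\im(G\otimes_BA_D)\cong\h^j_\im(G\otimes_BT)\otimes_{\hD}\Sym_{\hD}(L').\qedhere
\]
\end{proof}

\begin{para}\label{duality}
The ring $T$ has a dualizing complex $\omega$, being of finite type over a complete local ring. We recall from \cite[Chapter~V]{RD} what we need. There is a function $d\colon\spec(T)\to\ZZ$ with $d(\iQ)-d(\iP)=\hh(\iQ/\iP)$ for $\iP\subset\iQ$. We may take for $\omega^n$ the direct sum of the injective hulls $E(T/\iN)$ with $d(\iN)=n$.

For a finite free complex $Y$ over $T$ put $Y^\dagger:=\Hom_T(Y,\omega)$. This is a bounded complex with finitely generated cohomology, and $Y\cong\Hom_T(Y^\dagger,\omega)$ in the derived category. By local duality, $\h^j_\iN(Y_\iN)$ is the Matlis dual of $\h^{d(\iN)-j}(Y^\dagger)_\iN$. In particular the highest nonzero cohomology of $\omega_\iN$ is in degree $d(\iN)-\depth T_\iN$.

Now let $G$ be a test complex for $F$, and put $N:=\h_0(G)$ and $Y:=G\otimes_BT$. Let $\iP\subset T$ be a prime with $\iP\cap D=0$, and put $\fn:=\iP\cap B$. Then $G_\fn$ is a free resolution of $N_\fn$ over the regular local ring $B_\fn$. If $N_\fn=0$, then $Y^\dagger_\iP$ is exact. Otherwise $Y_\iP$ is homotopy equivalent to a minimal free complex of length $\pd N_\fn$. Since $Y^\dagger=\Hom_T(Y,T)\otimes_T\omega$, Nakayama's lemma gives
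\begin{equation}\label{top}
\max\{n\,;\ \h^n(Y^\dagger)_\iP\neq0\}=\pd N_\fn+d(\iP)-\depth T_\iP .
\end{equation}
\end{para}

\begin{prop}\label{formprop}
The following are equivalent for a chart $(F,L)$:
\begin{enumerate}
\item it is admissible;
\item $\h^j_\im(G\otimes_BA_D)$ is negligible for every test complex $G$ for $F$ and all $j<0$.
\end{enumerate}
In particular admissibility does not depend on the choice of $L$.
\end{prop}

\begin{proof}
By Lemma~\ref{compare} we may replace $G\otimes_BA_D$ by $Y=G\otimes_BT$ in (2).

Assume (1). We have $\R\Gamma_\im Y\cong\Hom_T(Y^\dagger,\Gamma_\im\omega)$. The complex $Y^\dagger$ is obtained by finitely many extensions from complexes $(T/\iP)[-n]$ with $\iP\in\supp\h^n(Y^\dagger)$. For such $\iP$ and $n$, it therefore suffices to show that the cohomology of
\[
X:=\Hom_T(T/\iP,\Gamma_\im\omega)
\]
is negligible in degrees less than $n$. This is clear if $\iP\cap D\neq0$. Suppose that $\iP\cap D=0$, and put $\fn=\iP\cap B$. The nonzero terms of $X$ lie in degrees $d(\iQ)$ with $\iQ\supset\iP+\im T$. By \eqref{ineq}, \eqref{top} and the inequality $\pd N_\fn\leq\hh\fn$,
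\[
d(\iQ)=d(\iP)+\hh(\iQ/\iP)\geq d(\iP)+\hh\fn-\depth T_\iP\geq n .
\]
So $X$ vanishes in degrees less than $n$.

Assume (2), and let $\iP\subset\iQ$ be as in \ref{charts}. Put $\fn:=\iP\cap B$, and choose a test complex $G$ such that $G\otimes_DK$ resolves $(B/\fn)\otimes_DK$. Then $N_\fn=k(\fn)$, so $\pd N_\fn=\hh\fn$. Since $\im T\subset\iQ$, we have $\R\Gamma_\iQ(Y_\iQ)\cong\R\Gamma_\iQ((\R\Gamma_\im Y)_\iQ)$. By \ref{negligible}, $\h^j_\iQ(Y_\iQ)$ is negligible for $j<0$. By local duality $\h^n(Y^\dagger)_\iQ$ is negligible for $n>d(\iQ)$, and so $\h^n(Y^\dagger)_\iP=0$ for these $n$. Now \eqref{top} gives
\[
\hh\fn+d(\iP)-\depth T_\iP\leq d(\iQ),
\]
which is \eqref{ineq}.
\end{proof}

\section{Coherent and stably coherent symmetric algebras}\label{theorems}

We can now prove the first main result.

\begin{thm}\label{main}
Let $R$ be a commutative Noetherian ring and $M$ a flat $R$-module. The following are equivalent:
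\begin{enumerate}
\item $\Sym_R(M)$ is coherent;
\item $M$ satisfies the generic condition and the formal condition.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Then $A_D$ is coherent for $D=R/\ip$ and for $D=(R/\ip)_\iq$. By \ref{test}, $\h_i(G\otimes_BA_D)$ is negligible for every test complex $G$ and all $i\geq1$. Proposition~\ref{genprop} gives the generic condition. Paragraph~\ref{negligible} and Proposition~\ref{formprop} give the formal condition.

Assume (2), and suppose that $A$ is not coherent. By Lemma~\ref{devissage} there is a prime $\ip$ such that $A/\ip A$ is not coherent. Choose $\ip$ maximal with this property and put $D:=R/\ip$. By the same lemma, $A_D/gA_D$ is coherent for every nonzero $g\in D$.

Let $\varphi$ be a finite matrix over $A_D$. There are a lattice $F\subset M_D$ and a nonzero $g\in D$ such that $g\varphi$ has entries in $B=\Sym_D(F)$. Since $A_D$ is torsion-free, $\varphi$ and $g\varphi$ have the same kernel. Let $G$ be a test complex whose differential $G_1\to G_0$ is $g\varphi$.

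The complex $G\otimes_BA_D$ satisfies hypothesis (1) of Proposition~\ref{reduction}, by Proposition~\ref{genprop}. It satisfies hypothesis (2) by Proposition~\ref{formprop}, applied to the lattices $F_\iq$. Therefore $\h_1(G\otimes_BA_D)$ is finitely generated. The image of $G_2\otimes_BA_D$ is finitely generated too, hence so is $\Ker\varphi$. Thus $A_D$ is coherent, contrary to the choice of $\ip$.
\end{proof}

\begin{para}\label{defect}
Adjoining $n$ variables to $A$ amounts to replacing $M$ by $M\oplus R^n$. When all $n$ are allowed, the formal condition simplifies. Keep the notation of \ref{pairs}, and let $\ia\subset\hD$ be a prime with $\ia\cap D=0$. The \emph{defect} of $M$ at $\ia$ is
\[
\delta(\ia):=\dim_{k(\ia)}\Ker\big(M\otimes_Rk(\ia)\lto\hM\otimes_{\hD}k(\ia)\big),
\]
a natural number or $\infty$. For a chart $(F,L)$, let $\delta_F(\ia)$ be the dimension of the kernel of $F\otimes_Dk(\ia)\to L\otimes_{\hD}k(\ia)$. The source of this map embeds in $M\otimes_Rk(\ia)$, because $K\subset k(\ia)$. Its target embeds in $\hM\otimes_{\hD}k(\ia)$, because $L$ is a direct summand. Hence $\delta(\ia)=\sup_F\delta_F(\ia)$. The condition that concerns us is
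\begin{equation}\label{small}
\delta(\ia)\leq1+\depth\hD_\ia\qquad\text{for all }\ia\in\spec(\hD)\text{ with }\ia\cap D=0 .
\end{equation}
\end{para}

\begin{lem}\label{suff}
If \eqref{small} holds at $(\ip,\iq)$, then every chart at $(\ip,\iq)$ is admissible.
\end{lem}

\begin{proof}
Let $\iP\subset\iQ$ be as in \ref{charts}, and put $\ia:=\iP\cap\hD$. By Lemma~\ref{linear} and \ref{fibre},
\[
\hh(\iP\cap B)\leq h(\iP)+\delta(\ia)\leq h(\iP)+\depth\hD_\ia+1=\depth T_\iP+1 .
\]
This gives \eqref{ineq}, since $\iP\neq\iQ$.
\end{proof}

\begin{lem}\label{nec}
Let $n:=\hh(\iq/\ip)-1$. If every chart of $M\oplus R^n$ at $(\ip,\iq)$ is admissible, then $M$ satisfies \eqref{small} at $(\ip,\iq)$.
\end{lem}

\begin{proof}
Fix $\ia$ and a chart $(F,L)$ of $M$, with $F$ of rank $r$. Then $(F\oplus D^n,L\oplus\hD^n)$ is a chart of $M\oplus R^n$. Its associated homomorphism is $B[z]\to T[z]$, where $z=z_1,\dots,z_n$.

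Put $W:=\Coker(F\otimes k(\ia)\to L\otimes k(\ia))$, and let $E$ be the image of $T$ in $\Sym_{k(\ia)}(W)$. It is a graded Noetherian domain with $E_0=\hD/\ia$. So $E$ contains $D$, and $\im E\neq E$. Let $a_0,\dots,a_n$ be a system of parameters of $D$. The blow-up of $(a_0,\dots,a_n)E$ maps onto $\spec(E)$, so it has a point above $\im$. After renumbering, $a_0$ is therefore not a unit in
\[
E':=E[a_1/a_0,\dots,a_n/a_0].
\]
Let $\iP$ be the kernel of the surjection $T[z]\to E'$ sending $z_i$ to $a_i/a_0$. Let $\iQ/\iP$ be a minimal prime of $a_0E'$. Then $\iP\cap D=0$ and $\hh(\iQ/\iP)=1$. Also $\iQ\cap D=\im$, because $\iQ$ contains all the $a_i$.

The prime $\iP\cap B[z]$ contains $F$ and the elements $a_0z_i-a_i$, so it has height $r+n$. The prime $\iP$ lies over $\ia$. In the fibre $T[z]\otimes_{\hD}k(\ia)$ it is generated by $r-\delta_F(\ia)$ independent linear forms and the elements $z_i-a_i/a_0$. Thus \eqref{ineq} reads
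\[
r+n\leq\big(\depth\hD_\ia+r-\delta_F(\ia)+n\big)+1 .
\]
Taking the supremum over $F$ gives \eqref{small}.
\end{proof}

\begin{thm}\label{stable}
Let $R$ be a commutative Noetherian ring and $M$ a flat $R$-module. The following are equivalent:
\begin{enumerate}
\item $\Sym_R(M)[z_1,\dots,z_n]$ is coherent for all $n\geq0$;
\item $M$ satisfies the generic condition, and \eqref{small} holds for all primes $\ip\subsetneq\iq$.
\end{enumerate}
If $R$ has finite Krull dimension, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\Sym_R(M)[z_1,\dots,z_n]$ is coherent for one natural number $n\geq\dim R-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Coherence of a polynomial ring over $A$ implies coherence of those in fewer variables. So each of (1) and (3) implies (2), by Theorem~\ref{main} and Lemma~\ref{nec}. Clearly (1) implies (3).

Assume (2). The module $M\oplus R^n$ has the same defects as $M$, so it satisfies the formal condition by Lemma~\ref{suff}. For $D=R/\ip$, every lattice in $M_D\oplus D^n$ lies in $(F\oplus D^n)\otimes_Dk(\ip)$ for some lattice $F\subset M_D$, and $c_{F\oplus D^n}=c_F$. By \ref{lattices}, $M\oplus R^n$ satisfies the generic condition. Theorem~\ref{main} now gives (1).
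\end{proof}

\section{Modules of finite rank and Dedekind domains}

\begin{para}\label{finite}
We say that $M$ has \emph{finite rank} if $\rho(\ip):=\dim_{k(\ip)}M_{k(\ip)}$ is finite for every prime $\ip$. By \ref{lattices}, it is then enough to check the generic condition on one lattice of rank $\rho(\ip)$ for each $\ip$.

In the notation of \ref{pairs}, $\hM$ is free of rank $\rho(\iq)$ and $M\otimes_R\hD\to\hM$ is surjective. Hence $\rho(\iq)\leq\rho(\ip)$, and $\delta(\ia)=\rho(\ip)-\rho(\iq)$ for every $\ia$. A minimal prime $\ia$ of $\hD$ satisfies $\ia\cap D=0$ and $\depth\hD_\ia=0$. So Theorem~\ref{stable} takes the following form.
\end{para}

\begin{cor}\label{stablefinite}
Let $M$ be a flat module of finite rank over a Noetherian ring $R$. Then $\Sym_R(M)$ is stably coherent if and only if $M$ satisfies the generic condition and $\rho(\ip)\leq\rho(\iq)+1$ for all primes $\ip\subset\iq$. \qed
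\end{cor}

\begin{cor}
Let $M$ be a flat module over a Noetherian ring $R$ with $\rho(\ip)\leq1$ for all $\ip$. Then $\Sym_R(M)$ is stably coherent.
\end{cor}

\begin{proof}
We have $c_F\leq1$ for every lattice $F$, and $c_F$ vanishes at the generic point. A domain has positive depth at its nonzero primes, so the generic condition holds.
\end{proof}

Coherence alone imposes a weaker restriction on $\rho$.

\begin{cor}\label{cousin}
Let $M$ be a flat module of finite rank over a Noetherian ring $R$. If $\Sym_R(M)$ is coherent, then $\rho(\ip)\leq\rho(\iq)+\hh(\iq/\ip)$ for all primes $\ip\subset\iq$.
\end{cor}

\begin{proof}
Let $\ip\subsetneq\iq$. Take $F$ of rank $\rho(\ip)$, $L=\hM$, and a minimal prime $\ia$ of $\hD$. For $\iP=\ia T+LT$ and $\iQ=\im T+LT$, inequality \eqref{ineq} reads $\rho(\ip)\leq\rho(\iq)+\dim\hD/\ia$.
\end{proof}

\begin{rem}
The sets $\phi(i):=\{\ip\,;\ \rho(\ip)\leq-i\}$ form a decreasing family of subsets of $\spec(R)$ that are stable under specialization. Corollary~\ref{cousin} says that $\phi$ satisfies the weak Cousin condition of \cite[\S4]{AJS}.
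\end{rem}

Under a mild hypothesis on $R$, satisfied by all excellent rings, the completions can be removed from Theorem~\ref{main}. Let $M$ have finite rank. For a prime $P\subset A$ over $\ip\subset R$, we denote by $h(P)$ its height in the polynomial ring $A_{k(\ip)}$.

\begin{thm}\label{heights}
Let $R$ be a universally catenary Noetherian ring whose local rings have Cohen--Macaulay formal fibres, and let $M$ be a flat $R$-module of finite rank. The following are equivalent:
\begin{enumerate}
\item $A=\Sym_R(M)$ is coherent;
\item $M$ satisfies the generic condition, and for all primes $P\subset Q$ of $A$, lying over $\ip\subset\iq$,
\begin{equation}\label{hineq}
h(P)\leq h(Q)+\hh(\iq/\ip).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Inequality \eqref{hineq} is trivial if $\ip=\iq$. Fix $\ip\subsetneq\iq$. By Proposition~\ref{formprop} we may use only charts with $L=\hM$. Then $B\to T$ factors through a map $A_D\to T$, which is bijective modulo every power of $\im$.

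The ring $\hD$ is equidimensional by Ratliff's theorem \cite[Theorem~31.7]{Ma}. Let $\iP\subset\iQ$ be as in \ref{charts}. By \ref{fibre} and the hypothesis on $R$, the ring $T_\iP$ is Cohen--Macaulay and the catenary ring $T_\iQ$ is equidimensional. Hence
\[
\depth T_\iP+\hh(\iQ/\iP)=\hh\iQ=\hh(\iq/\ip)+h(\iQ\cap A).
\]
Moreover $\hh(\iP\cap B)\leq h(\iP\cap A)$, with equality when $F$ has rank $\rho(\ip)$. So the formal condition says precisely that \eqref{hineq} holds for the pairs $(\iP\cap A,\iQ\cap A)$. By Theorem~\ref{main}, it remains to deduce \eqref{hineq} for all pairs from this special case.

We argue by induction on $\hh(\iq/\ip)$. Suppose that some prime between $P$ and $Q$ lies over a prime strictly between $\ip$ and $\iq$. Then we add the two inequalities given by induction.

Otherwise let $C:=A_Q/PA_Q$, a local domain containing $D$, and take a nonzero $f\in\im$. Every prime of $C$ containing $f$ contains $\im$. So the $\im$-adic completion $\widehat C$ of $C$ is also its $f$-adic completion. It is a local ring in which $f$ is a nonzerodivisor, and hence it has a prime not containing $f$. Let $\iP$ be the contraction of this prime along
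\[
T\lto\varprojlim T/\im^nT=\varprojlim A_D/\im^nA_D\lto\widehat C,
\]
and let $\iQ$ be the contraction of the maximal ideal. Then $P\subset\iP\cap A\subset\iQ\cap A=Q$. Since $f\notin\iP$, the prime $\iP\cap A$ lies over $\ip$. Therefore
\[
h(P)\leq h(\iP\cap A)\leq h(Q)+\hh(\iq/\ip).\qedhere
\]
\end{proof}

\begin{cor}\label{sufficient}
Let $R$ and $M$ be as in Theorem~\ref{heights}. Assume that $M$ satisfies the generic condition, and that $\rho(\ip)\leq\rho(\iq)+1$ for all primes $\ip\subset\iq$ with $\hh(\iq/\ip)\leq\rho(\iq)+1$. Then $\Sym_R(M)$ is coherent.
\end{cor}

\begin{proof}
Let $P\subset Q$ lie over $\ip\subsetneq\iq$, and put $s:=\rho(\iq)$. Lift a basis of $M_{k(\iq)}$ to elements $y_1,\dots,y_s\in M_D$. They map to a basis of $\hM$, so they generate a polynomial subring $C=D[y_1,\dots,y_s]$ of $A_D$. Choose a saturated chain of primes $P_0\subsetneq\dots\subsetneq P_l$ of $C$ from $PA_D\cap C$ to $QA_D\cap C$. Then
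\[
h(P)\leq\hh P_0+\rho(\ip)-s,\qquad \hh P_0+l\leq\hh P_l=\hh(\iq/\ip)+h(Q).
\]
So \eqref{hineq} will follow from $\rho(\ip)-s\leq l$. Put $\ip_i:=P_i\cap R$. The dimension formula \cite[Theorem~15.6]{Ma}, applied to $D/\ip_{i-1}D\subset C/P_{i-1}$, gives
\[
1=\hh(P_i/P_{i-1})\geq\hh(\ip_i/\ip_{i-1})-s .
\]
Since $s\leq\rho(\ip_i)$, the hypothesis yields $\rho(\ip_{i-1})\leq\rho(\ip_i)+1$. Summing over $i$ finishes the proof.
\end{proof}

We return to Carrig's setting, now with no restriction on the rank.

\begin{cor}\label{dedekind}
Let $R$ be a Dedekind domain with field of fractions $K$, and let $M$ be a torsion-free $R$-module. The following are equivalent:
\begin{enumerate}
\item $\Sym_R(M)$ is coherent;
\item $\Sym_R(M)$ is stably coherent;
\item every pure submodule $M_0\subset M$ of finite rank has a finitely generated submodule $N$ such that $M_0/N$ embeds in $K/R$.
\end{enumerate}
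\end{cor}

\begin{proof}
The equivalence of (1) and (2) is part of Theorem~\ref{stable}. Let $M_0\subset M$ be pure of finite rank. For a maximal ideal $\iq$, the map $M_0\otimes k(\iq)\to M\otimes k(\iq)$ is injective. By \ref{pairs}, the completion of $M_0$ at $\iq$ is a direct summand of that of $M$. So for a lattice $F$ in $M_0$, or in a localization of $M_0$, the numbers $c_F$ and $\delta_F$ are the same for $M_0$ as for $M$. Every lattice arises in this way. By Theorem~\ref{stable}, (2) holds for $M$ if and only if it holds for every $M_0$.

Fix $M_0$ and let $\rho$ be its rank function. Let $N\subset M_0$ be finitely generated with $M_0/N$ torsion, so that $N$ is projective of rank $\rho(0)$. The dimension $c_N(\iq)$ of
\[
\Ker\big(N\otimes k(\iq)\to M_0\otimes k(\iq)\big)\cong\tor_1^R(M_0/N,k(\iq))
\]
is that of the $\iq$-socle of $M_0/N$. Hence $M_0/N$ embeds in $K/R$ if and only if $c_N(\iq)\leq1$ for all maximal ideals $\iq$. If this holds, then $M_0$ satisfies the generic condition and $\rho(0)-\rho(\iq)\leq c_N(\iq)\leq1$. So Corollary~\ref{stablefinite} applies.

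Conversely, assume the conditions of that corollary, and let $F\subset M_0$ be a lattice of rank $\rho(0)$. Only finitely many $\iq$ have $c_F(\iq)>1$. Enlarge $F$ to a finitely generated submodule $N$ that maps onto $M_0\otimes k(\iq)$ for each of them. Then $c_N(\iq)=\rho(0)-\rho(\iq)\leq1$ at these primes, and $c_N(\iq)\leq c_F(\iq)\leq1$ at the others.
\end{proof}

In the two examples below, $k$ is a field and $R=k[s,t]_{(s,t)}$, with maximal ideal $\im$ and field of fractions $K$. A nonzero prime of $R$ is open in its closure, so the generic condition needs to be checked only at $\ip=0$.

\begin{ex}
Coherence and stable coherence differ in dimension two. Let
\[
M:=R[1/s]\oplus R_{(s)}.
\]
The function $\rho$ takes the values $2$, $1$, $0$ on the primes of height $0$, $1$, $2$ respectively. For $F=R\oplus R$ we have $c_F(\iq)\leq1$ whenever $s\notin\iq$, so the generic condition holds. By Corollary~\ref{sufficient} the domain $\Sym_R(M)$ is coherent. By Corollary~\ref{stablefinite} it is not stably coherent. By Theorem~\ref{stable}, already $\Sym_R(M\oplus R)=\Sym_R(M)[z]$ is not coherent.
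\end{ex}

\begin{ex}
The generic condition and the function $\rho$ do not determine coherence. Let $\tau=\sum b_is^i\in k[[s]]$ be transcendental over $k(s)$, and hence over $K$. Put $\tau_n:=\sum_{i\geq n}b_is^{i-n}$ and
\[
N:=\bigcup_{n\geq0}(R+R\tau_n)\subset k[[s,t]],\qquad M':=N\oplus R_{(s)}.
\]
There is an exact sequence $0\to R\to N\to R[1/s]\to0$. So $M'$ is flat, and it has the same rank function as the module $M\oplus R$ of the previous example. Both satisfy the generic condition, since each has a free direct summand of rank two after inverting $s$. We claim that $\Sym_R(M')$ is coherent.

By Lemma~\ref{suff}, only the pair $(0,\im)$ needs attention. There we may take $T=k[[s,t]][y]$, and the elements $1,\tau\in N$ map to $y$ and $\tau y$. The right side of \eqref{ineq} is $\hh\iQ$, and the left side is at most $3$. So the inequality can fail only if $\iQ=\im T$ and $\hh(\iP\cap B)=3$. In that case $y\notin\iP$, and the images of $y$ and $\tau y$ in $k(\iP)$ are algebraic over $K$. So the image of $\tau$ is algebraic over $K$, and hence $\ia:=\iP\cap k[[s,t]]$ is nonzero. As $\ia T\subset\iP\subsetneq\im T$ and $\hh\im T=2$, we get $\iP=\ia T$. But then the image of $y$ is transcendental over $K$, a contradiction. The claim follows from Theorem~\ref{main}.
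\end{ex}

\begin{thebibliography}{AJS}

\bibitem[Al]{Al} B. Alfonsi, \emph{Grade non-noeth\'erien}, Comm. Algebra \textbf{9} (1981), 811--840.

\bibitem[AJS]{AJS} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and M. Saor\'{\i}n, \emph{Compactly generated $t$-structures on the derived category of a Noetherian ring}, J. Algebra \textbf{324} (2010), 313--346.

\bibitem[Ca]{Ca} J. E. Carrig, \emph{The homological dimensions of symmetric algebras}, Trans. Amer. Math. Soc. \textbf{236} (1978), 275--285.

\bibitem[Fa]{Fa} G. Faltings, \emph{\"Uber die Annulatoren lokaler Kohomologiegruppen}, Arch. Math. (Basel) \textbf{30} (1978), 473--476.

\bibitem[G1]{G1} S. Glaz, \emph{Regular symmetric algebras}, J. Algebra \textbf{112} (1988), 129--138.

\bibitem[G2]{G2} S. Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math. 1371, Springer, 1989.

\bibitem[GV]{GV} B. V. Greenberg and W. V. Vasconcelos, \emph{Coherence of polynomial rings}, Proc. Amer. Math. Soc. \textbf{54} (1976), 59--64.

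\bibitem[Ha]{RD} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[La]{La} D. Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France \textbf{97} (1969), 81--128.

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem[So]{So} J.-P. Soublin, \emph{Anneaux et modules coh\'erents}, J. Algebra \textbf{15} (1970), 455--472.

\bibitem[Ta]{Ta} R. Takahashi, \emph{Faltings' annihilator theorem and $t$-structures of derived categories}, Math. Z. \textbf{304} (2023), Paper No. 10.

\end{thebibliography}

\end{document}
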